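# A short proof of the diameter lower bound for the Kähler–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Zhang proved that a compact Kähler manifold can shrink to a point in finite time under the Kähler–Ricci flow only if it is Fano and the initial class is proportional to $c_1$. The known proofs use Ou's uniruledness theorem and the minimal model program for complex analytic spaces. We give a short proof that uses neither. An energy estimate for a linear heat equation, combined with Perelman's entropy formula, shows that a nonzero holomorphic form of positive degree keeps the diameter bounded below. If there is no holomorphic 2-form, the initial class is a real divisor class on a projective manifold, and the classical argument applies.

## 1. Introduction

Throughout, $X$ is a compact connected Kähler manifold of complex dimension $n\ge1$, and $\omega_t$ is a smooth solution of
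$$
\partial_t\omega_t=-\operatorname{Ric}(\omega_t),\qquad 0\le t<T<\infty .
$$
We normalize the Ricci form by $[\operatorname{Ric}]=2\pi c_1(X)$, so that $[\omega_t]=[\omega_0]-2\pi t\,c_1(X)$.

**Theorem 1** (Zhang [Z, Theorem 1.1]). *If $[\omega_0]\ne 2\pi T c_1(X)$, then $\inf_{t<T}\operatorname{diam}(X,\omega_t)>0$.*

In [Z] the factor $2\pi$ is absorbed into $\operatorname{Ric}$ and the singular time is scaled to $1$. Our hypothesis is then exactly the condition that $(X,\omega_0)$ is "not Fano". In the excluded case the diameter tends to zero, by Perelman's estimates [SeT].

### Previous results

The problem goes back to Tian [T]. Song [S] proved Theorem 1 for rational classes on projective manifolds, using the base-point-free theorem and the parabolic Schwarz lemma. Tosatti and Y. Zhang [TZ] proved it for $n\le3$ and reduced the general case to the transcendental base-point-free conjecture. The projective case follows from Das–Hacon [DH].

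The difficulty in general is that $[\omega_0]$ need not be a combination of divisor classes. We know of two proofs that overcome it.

- Zhang [Z] proves a bimeromorphic form of transcendental base-point freeness, and then a degenerate Schwarz lemma. He uses Ou's characterization of uniruled Kähler manifolds [O], the maximal rationally connected fibration, the relative minimal model program for analytic spaces, and a canonical bundle formula for generalized pairs.
- Hacon and Xie [HX] prove the full transcendental base-point-free theorem, using these tools and a further induction on dimension. Theorem 1 then follows from [TZ].

### What is new

We replace all of this transcendental birational geometry by a direct proof of the following statement.

**Theorem 2.** *If $X$ carries a nonzero holomorphic $p$-form for some $p\ge1$, then $\inf_{t<T}\operatorname{diam}(X,\omega_t)>0$.*

Theorem 2 is a consequence of Theorem 1 and Kodaira vanishing. Our contribution is to prove it first, in Section 3, by the maximum principle and one integration by parts. The case $p=2$ reduces Theorem 1 to manifolds with $H^{2,0}=0$, which have no transcendental $(1,1)$-classes. There Song's argument applies, and we reproduce it in Section 4. We neither use nor reprove the base-point-freeness theorems of [Z] and [HX].

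Apart from basic Kähler geometry and linear parabolic theory, we use three classical inputs, each stated where it is needed:

1. Perelman's entropy formula, and the nonpositivity of the entropy of a conjugate heat kernel;
2. the cone and base-point-free theorems for $\mathbb Q$-divisors on smooth projective varieties;
3. the pointwise parabolic Schwarz inequality.

Both earlier proofs also rely on (2) and (3). Theorem 2 uses only (1).

The idea is as follows. On $\mathbb C^n$, a constant $p$-form has an explicit primitive, obtained by contracting it with the Euler vector field. The gradient of Perelman's potential serves as an approximate Euler field near time $T$. It lets us change a holomorphic form by a $\partial$-exact form so that it becomes small in a weighted $L^2$ norm. If the diameter tends to zero, the heat flow then makes the form small everywhere, which is impossible for cohomological reasons.

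Ilmanen and Knopf [IK] used the Hodge heat flow and the supremum norm of a cohomology class to bound the diameter of a Ricci flow with $b_1\ne0$. Jian and Song [JS] combine the Hodge heat flow of one-forms with conjugate heat measures in their scalar curvature estimate, which takes [HX] as an input.

## 2. Two standard facts

Put
$$
\tau=T-t,\qquad \Delta=\operatorname{tr}_{\omega_t}i\partial\bar\partial,\qquad \square=\partial_t-\Delta,\qquad R=\operatorname{tr}_{\omega_t}\operatorname{Ric}.
$$
We measure distances with $g_t=2\omega_t(\cdot,J\cdot)$. This metric solves $\partial_tg=-2\operatorname{Ric}_g$, and its Laplacian and scalar curvature are $\Delta$ and $R$.

Pointwise formulas are written in normal coordinates with $\omega_t=i\sum dz^j\wedge d\bar z^j$ at the point. The forms $dz^I$ are orthonormal there. In particular $|\partial u|=|du|_{g_t}$ for real functions $u$.

### The heat equation on $(p,0)$-forms

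A real $(1,1)$-form $\beta=i\sum\beta_{j\bar k}\,dz^j\wedge d\bar z^k$ acts on $(p,0)$-forms by
$$
\beta\cdot a=\sum_{j,k}\beta_{j\bar k}\,dz^j\wedge\iota_{\partial_k}a .
$$
If $\beta$ is diagonal with eigenvalues $\beta_j$, this multiplies $dz^I$ by $\sum_{j\in I}\beta_j$. Hence, with $|\beta|^2=\sum\beta_j^2$,
$$
\omega_t\cdot a=p\,a,\qquad |\beta\cdot a|\le\sqrt p\,|\beta|\,|a| .
$$

Let $L=-\Delta_{\bar\partial}$ be minus the Dolbeault Laplacian of $\omega_t$. Since $\Delta_{\bar\partial}=\Delta_\partial$, the operator $\partial_t-L$ commutes with $\partial$. On functions, $L=\Delta$. On $(p,0)$-forms $L=-\bar\partial^*\bar\partial$, and together with the Ricci identity this gives
$$
La=\sum_k\nabla_k\nabla_{\bar k}a,\qquad \sum_k\nabla_{\bar k}\nabla_ka=La+\operatorname{Ric}\cdot a. \tag{1}
$$
Write $\nabla'$ and $\nabla''$ for the $(1,0)$ and $(0,1)$ parts of $\nabla$.

**Lemma 3.** *Every smooth time-dependent $(p,0)$-form $a$ satisfies*
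$$
\square|a|^2=2\operatorname{Re}\langle(\partial_t-L)a,a\rangle-|\nabla'a|^2-|\nabla''a|^2 .
$$
*In particular, if $\partial_ta=La$, then $\square|a|^2\le0$ and $\max_X|a|$ is nonincreasing.*

*Proof.* The flow equation and (1) give, respectively,
$$
\begin{aligned}
\partial_t|a|^2&=2\operatorname{Re}\langle\partial_ta,a\rangle+\langle\operatorname{Ric}\cdot a,a\rangle,\\
\Delta|a|^2&=2\operatorname{Re}\langle La,a\rangle+\langle\operatorname{Ric}\cdot a,a\rangle+|\nabla'a|^2+|\nabla''a|^2 .
\end{aligned}
$$
Subtract, and apply the maximum principle. ∎

### Perelman's entropy

Let $k=(4\pi\tau)^{-n}e^{-f}$ be a positive solution of the conjugate heat equation $\partial_tk=-\Delta k+Rk$, such that $d\nu_t=k\,dV_{g_t}$ has mass one. For every smooth function $u$ on space-time,
$$
\frac{d}{dt}\int_Xu\,d\nu_t=\int_X\square u\,d\nu_t . \tag{2}
$$
Perelman's entropy $\mathcal W(t)=\int_X\big(\tau(R+|df|_g^2)+f-2n\big)\,d\nu_t$ satisfies [P, (3.4)]
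$$
\mathcal W'(t)=2\tau\int_X\Big|\operatorname{Ric}_g+\nabla^2f-\frac{g}{2\tau}\Big|_g^2\,d\nu_t. \tag{3}
$$
Moreover, the entropy of the conjugate heat kernel based at a point $(x,T')$ with $T'<T$, computed with $\tau=T'-t$, is nonpositive [P, Corollary 9.3].

Let $\|\cdot\|_t$ be the $L^2$ norm defined by $\omega_t$ and $\nu_t$, and put
$$
E=\operatorname{Ric}(\omega_t)+i\partial\bar\partial f-\frac{\omega_t}{\tau}.
$$

**Lemma 4.** *There is such a solution $k$ on $X\times[0,T)$ for which*
$$
\Lambda:=\int_0^T\tau\,\|E\|_t^2\,dt<\infty .
$$

*Proof.* We take a conjugate heat kernel based at time $T$, as in [MM]. Fix $x\in X$ and $T_j\nearrow T$, and let $k_j$ be the conjugate heat kernel based at $(x,T_j)$.

Fix $t_1<t_2<T$. For large $j$, the semigroup property expresses $k_j$ on $X\times[0,t_1]$ as an average of the kernels based at the points of $X\times\{t_2\}$. So on $X\times[0,t_1]$ the $k_j$ are bounded in every $C^m$ norm and bounded away from zero. A diagonal subsequence converges smoothly on compact subsets of $X\times[0,T)$ to a positive solution $k$ of mass one. The inequality $\mathcal W(t)\le0$ passes to the limit.

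The $J$-invariant part of the tensor in (3) is $E(\cdot,J\cdot)$, whose squared $g$-norm is $\frac12|E|^2$. Thus $\mathcal W'(t)\ge\tau\|E\|_t^2$, and $\Lambda\le-\mathcal W(0)$. ∎

We fix this $k$ from now on.

## 3. Proof of Theorem 2

Let $\sigma\neq0$ be a holomorphic $p$-form with $p\ge1$. It is harmonic for every Kähler metric on $X$, so $L\sigma=0$, $\partial\sigma=0$ and $\partial^*\sigma=0$. By Lemma 3,
$$
|\sigma|_{\omega_t}\le M:=\max_X|\sigma|_{\omega_0}\qquad(0\le t<T).
$$
A *representative* of $\sigma$ is a form $\sigma+\partial b$, where $b$ is a smooth $(p-1,0)$-form. We first show that no representative is uniformly small.

**Lemma 5.** *There is $c>0$ such that $\max_X|a|^2_{\omega_t}\ge c$ for every representative $a$ and every $t<T$.*

*Proof.* At a point, diagonalize $\omega_t$ with respect to $\omega_0$, with eigenvalues $\lambda_j>0$. Then
$$
|a|^2_{\omega_0}\le|a|^2_{\omega_t}\sum_{|I|=p}\prod_{j\in I}\lambda_j=|a|^2_{\omega_t}\binom np\frac{\omega_t^p\wedge\omega_0^{n-p}}{\omega_0^n}.
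$$
Since $\sigma$ is orthogonal to $\partial$-exact forms in $L^2(X,\omega_0)$,
$$
0<\int_X|\sigma|^2_{\omega_0}\,\omega_0^n\le\int_X|a|^2_{\omega_0}\,\omega_0^n\le\binom np\max_X|a|^2_{\omega_t}\int_X\omega_t^p\wedge\omega_0^{n-p}.
$$
The last integral depends only on $[\omega_t]$. It is therefore a polynomial in $t$, and is bounded on $[0,T)$. ∎

The main step is that some representatives are nevertheless small in $L^2(\nu_t)$.

**Lemma 6.** *There are representatives $\sigma_t$, for $0<t<T$, with $\|\sigma_t\|_t\to0$ as $t\to T$.*

*Proof.* Let $V=\sum_k f_{\bar k}\,\partial_k$ be the $(1,0)$-gradient of $f$. Since $\partial=\sum_j dz^j\wedge\nabla_j$ and $\partial\sigma=0$, we have Cartan's formula
$$
\partial(\iota_V\sigma)=\nabla_V\sigma+(i\partial\bar\partial f)\cdot\sigma .
$$
By (1) and $L\sigma=0$,
$$
S:=-e^{f}\sum_k\nabla_{\bar k}\big(e^{-f}\nabla_k\sigma\big)=\nabla_V\sigma-\operatorname{Ric}\cdot\sigma .
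$$
Combining the two identities with $\omega_t\cdot\sigma=p\sigma$ gives
$$
\partial(\iota_V\sigma)-\frac p\tau\,\sigma=S+E\cdot\sigma. \tag{4}
$$

Let $b$ be the $(p-1,0)$-form on $X\times[0,T)$ that solves the linear heat equation
$$
(\partial_t-L)b=\iota_V\sigma,\qquad b|_{t=0}=0 .
$$
Put
$$
\ell=\log\frac T\tau,\qquad w=\partial b-p\,\ell\,\sigma .
$$
Then $w|_{t=0}=0$. Since $\ell'=1/\tau$, identity (4) says that
$$
(\partial_t-L)w=S+E\cdot\sigma .
$$
Integration by parts gives
$$
\int_X\langle S,w\rangle\,d\nu_t=\int_X\langle\nabla'\sigma,\nabla'w\rangle\,d\nu_t .
$$

Now consider $Q(t)=\|w\|_t^2+\|\sigma\|_t^2>0$. By (2) and Lemma 3, applied to both $w$ and $\sigma$,
$$
\begin{aligned}
Q'&=\int_X\Big(2\operatorname{Re}\langle S+E\cdot\sigma,w\rangle-|\nabla'w|^2-|\nabla''w|^2-|\nabla'\sigma|^2\Big)d\nu_t\\
&=2\operatorname{Re}\int_X\langle E\cdot\sigma,w\rangle\,d\nu_t-\|\nabla'(w-\sigma)\|_t^2-\|\nabla''w\|_t^2\\
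&\le2\sqrt p\,M\,\|E\|_t\,\sqrt Q .
\end{aligned}
$$
We have $Q(0)\le M^2$ and $\int_0^t(T-s)^{-1}ds=\ell$. So Cauchy–Schwarz and Lemma 4 give
$$
\|w\|_t\le\sqrt{Q(t)}\le M+\sqrt p\,M\int_0^t\|E\|_s\,ds\le M\big(1+\sqrt{p\Lambda\ell}\,\big).
$$
The form
$$
\sigma_t:=-\frac{w}{p\ell}=\sigma-\partial\Big(\frac{b}{p\ell}\Big)
$$
is a representative, and
$$
\|\sigma_t\|_t\le\frac{M\big(1+\sqrt{p\Lambda\ell}\,\big)}{p\,\ell}.
$$
This tends to zero because $\ell\to\infty$ as $t\to T$. ∎

*Proof of Theorem 2.* Let $c$ be as in Lemma 5. By Lemma 6 we can fix a time $s<T$ with $\|\sigma_s\|_s^2\le c/2$. On $X\times[s,T)$ solve
$$
\partial_ta=La,\quad a(s)=\sigma_s,\qquad\text{and}\qquad\square u=0,\quad u(s)=|\sigma_s|^2_{\omega_s}.
$$
For every $t\in[s,T)$ the following hold.

- The form $a(t)$ is a representative. Indeed, write $\sigma_s=\sigma+\partial\eta(s)$ and evolve $\eta$ by $\partial_t\eta=L\eta$. Then $a=\sigma+\partial\eta$ by uniqueness.
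- We have $|a|^2\le u$, by Lemma 3 and the maximum principle.
- We have $\int_Xu\,d\nu_t=\|\sigma_s\|_s^2\le c/2$ by (2). Hence $\min_Xu(t)\le c/2$.
- We have $|du|_{g_t}\le B$ for a constant $B>0$ independent of $t$, by Lemma 3 applied to $\partial u$.

Together with Lemma 5, these give
$$
c\le\max_X|a(t)|^2_{\omega_t}\le\max_Xu(t)\le\frac c2+B\operatorname{diam}(X,g_t).
$$
Thus $\operatorname{diam}(X,g_t)\ge c/(2B)$ on $[s,T)$. On $[0,s]$ the metrics are uniformly equivalent, so the theorem follows. ∎

## 4. Proof of Theorem 1

By Theorem 2 we may assume that $H^{2,0}(X)=0$. Then $H^{1,1}(X,\mathbb R)=H^2(X,\mathbb R)$, so the open Kähler cone contains a rational class, and $X$ is projective by Kodaira's embedding theorem. By the Lefschetz $(1,1)$ theorem, $H^2(X,\mathbb R)$ is the space of real divisor classes, and the Kähler cone is the ample cone. Hence
$$
A=\frac{[\omega_0]}{2\pi T}\ \text{ is ample},\qquad D=K_X+A=\lim_{t\to T}\frac{[\omega_t]}{2\pi T}\ \text{ is nef}.
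$$
The hypothesis of Theorem 1 says that $D\ne0$. The rest is the known argument of [S] and [TZ].

### Step 1. A nonconstant map

We use two classical theorems about a smooth projective variety $X$.

- **Cone theorem** [KM, Theorem 3.7]. For every ample $\mathbb Q$-divisor $H$ there are finitely many curves $C_1,\dots,C_r$ such that $\overline{NE}(X)=\overline{NE}(X)_{K_X+H\ge0}+\sum_j\mathbb R_{\ge0}[C_j]$.
- **Base-point-free theorem** [KM, Theorem 3.3]. If $D'$ is a nef $\mathbb Q$-divisor and $D'-K_X$ is ample, then some positive multiple of $D'$ is base-point free.

The passage to real coefficients is standard (compare [BCHM, Theorem 3.9.1]). Choose an ample $\mathbb Q$-divisor $H$ with $A-H$ ample. Choose a compact box in $H^2(X,\mathbb R)$ with rational vertices that contains $D$ and is so small that $D'-K_X-H$ is ample for every $D'$ in it.

The inequalities $D'\cdot C_j\ge0$ cut out of this box a rational polytope containing $D$. By the cone theorem, every class in this polytope is nef. The base-point-free theorem therefore applies to each vertex. So $D$ is a positive real combination of classes of base-point-free divisors.

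These divisors define a holomorphic map $\Phi:X\to Y$ to a product of projective spaces. For a suitable product $\omega_Y$ of positive multiples of the Fubini–Study metrics,
$$
\theta:=\Phi^*\omega_Y\in 2\pi T D=[\omega_0]-2\pi Tc_1(X).
$$
Since $D\ne0$, the map $\Phi$ is not constant.

### Step 2. The Schwarz lemma

Put $h=\operatorname{tr}_{\omega_t}\theta$. The parabolic Schwarz inequality ([ST]; see [SW, Theorem 3.2.6]) holds for any holomorphic map to a fixed compact Kähler manifold. It states that
$$
\square\log h\le C_0\,h\qquad\text{wherever }h>0,
$$
where $C_0>0$ depends only on an upper bound for the bisectional curvature of $\omega_Y$.

By the $\partial\bar\partial$-lemma, $\omega_0-T\operatorname{Ric}(\omega_0)=\theta+i\partial\bar\partial v_0$ for some smooth real function $v_0$. Define $v$ by
$$
\partial_tv=n-\tau R,\qquad v(0)=v_0 .
$$
Since $\partial_t\operatorname{Ric}=i\partial\bar\partial R$, we have $\partial_t(\omega_t-\tau\operatorname{Ric})=-\tau\, i\partial\bar\partial R$. Therefore
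$$
\omega_t-\tau\operatorname{Ric}(\omega_t)=\theta+i\partial\bar\partial v
$$
for all $t$. Taking the trace gives $\square v=h$. Also $\square R=|\operatorname{Ric}|^2\ge0$, so $R$ is bounded below and $v$ is bounded above on $X\times[0,T)$.

The function $\log h-C_0v$ satisfies $\square(\log h-C_0v)\le0$ where $h>0$, and it tends to $-\infty$ at the zeros of $h$. By the maximum principle it is bounded above. Hence $h\le C$, and so
$$
\Phi^*\omega_Y\le C\,\omega_t\qquad(0\le t<T).
$$
Thus the maps $\Phi:(X,\omega_t)\to(Y,\omega_Y)$ are uniformly Lipschitz. Two points of $X$ with different images stay a definite distance apart for all $t<T$. This proves Theorem 1. ∎
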